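\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hH}{\widehat H}
\newcommand{\cR}{\check R}
\newcommand{\sch}{\mathbf{s}}

\begin{document}

\title{Baxterisation of fused Hecke algebras\\ for arbitrary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cramp\'e and Poulain d'Andecy expanded the $R$-matrix of two symmetric powers of the vector representation of $U_q(gl_N)$ in partial braidings. We extend their Baxterisation formula to all pairs of finite-dimensional modules of affine Hecke algebras and to all $q\neq0$. For two arbitrary Young diagrams, the $R$-matrix becomes a sum of linearly independent partial braidings whose coefficients are products over hooks and contents. When $q$ is not a root of unity, we deduce the exact set of poles for all modules and the exact denominator for Young diagrams.
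\end{abstract}

\section{Introduction}

The fusion procedure \cite{KRS,Jim,Ch} attaches a solution of the Yang--Baxter (YB) equation to any two Young diagrams $\la$ and $\mu$, with $k$ and $l$ boxes. It presents this solution as a product of $kl$ elementary $R$-matrices between two idempotents. The product has $2^{kl}$ terms, and most of its apparent poles cancel. A Baxterisation formula \cite{Jo} gives more: it writes the solution as a combination of constant, braid-like elements with explicit coefficients.

Cramp\'e and Poulain d'Andecy \cite{CPdA2} found such a formula when $\la$ and $\mu$ have one row. For $k=l$ it lives in their fused Hecke algebra \cite{CPdA1}. The constant elements are partial braidings, in which only some of the strands cross, and the coefficients are products. Kuan \cite{Ku} gave a stochastic version. Matrix entries for one-row diagrams are computed in \cite{BM}, and a formula for one-column diagrams is given in \cite{DF}.

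Less is known for other diagrams. When the tensor product is multiplicity-free, as it is for two rectangles, one can use the spectral decomposition \cite{DGZ}. In general there are multiplicities. Nazarov computed the eigenvalues on certain multiplicity-free components \cite{Na2} and bounded the poles in the rational case \cite{Na1}. The closest results for general $\la$ are the higher Capelli identities \cite{Ok,Na1} and their $q$-analogues \cite{JLM,Za}, which put a fused product in normal order at one special value of the spectral parameter. As far as we know, the formula of \cite{CPdA2} has not been extended to general diagrams, or beyond evaluation modules.

\paragraph{Main result.}
For all Young diagrams $\la$ and $\mu$ we prove that
\[
\cR^{\la,\mu}(u)=\sum_{\alpha,\beta,\nu}(q^{-1}-q)^{|\nu|}\,q^{-c(\nu)}\,
\frac{h_\la h_\mu}{h_\alpha h_\beta h_\nu}\;
\frac{\Sigma^{\alpha,\beta,\nu}}{\prod_{\square\in\la/\alpha}(1-uq^{-2c(\square)})}\ .
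\]
Here $h$ is the product of the quantum hook lengths and $c$ is the content. In the partial braiding $\Sigma^{\alpha,\beta,\nu}$, a piece $\alpha$ of $\la$ crosses a piece $\beta$ of $\mu$ while two copies of $\nu$ stay vertical. These elements are linearly independent and do not depend on $u$. For one-row diagrams the formula is that of \cite{CPdA2}.

This is a special case of our main theorem, Theorem \ref{th:main}, which has no hypothesis on the modules or on $q$. It is a single formula valid for any two finite-dimensional modules of affine Hecke algebras, simple or not, and at roots of unity too. The $q$-Pochhammer symbol of \cite{CPdA2} is replaced by an ordered product of the same number of linear factors, which no longer commute. For $q$ not a root of unity, this covers the $R$-matrices of all finite-dimensional irreducible representations of $U_q(\widehat{sl}_N)$ of type 1. For such $q$, Theorem \ref{th:poles} locates the poles for all modules and gives their orders for Young diagrams.

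The tools are classical: the intertwiners of the affine Hecke algebra \cite{Ro,Ch,Lu}, the Mackey decomposition, and relative traces \cite{LJ}. The one-strand identity from which we start (Lemma \ref{lem:one}) is a $q$-version of a known one, see \cite{Ar} and \cite[Proposition 2.12]{Na1}.

\paragraph{Organisation of the paper.}
Section \ref{sec:alg} defines the fused Hecke algebra of a module and the partial braidings. Section \ref{sec:res} states the results, with examples, the scaling limit and the representations. The formulas are proved in Section \ref{sec:proof}, and the statements on poles in Section \ref{sec:poles}.

\section{Fused Hecke algebras}\label{sec:alg}

Let $q\in\CC^\times$. We put $\ka=q^{-1}-q$ and $[j]=q^{j-1}+q^{j-3}+\dots+q^{1-j}$. All modules are finite-dimensional.

\paragraph{Affine Hecke algebra.}
The Hecke algebra $H_k$ has generators $\si_1,\dots,\si_{k-1}$, subject to the braid relations and to $\si_i^{-1}=\si_i+\ka$. Its standard basis is $(\si_w)_{w\in S_k}$. The affine Hecke algebra $\hH_k$ is obtained by adding commuting invertible elements $X_1,\dots,X_k$ with
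\[X_{i+1}=\si_iX_i\si_i\,,\qquad \si_iX_j=X_j\si_i\quad(j\neq i,i+1)\,.\]
The $\si_w$ form a basis of $\hH_k$ over the Laurent polynomials in the $X_i$, and the symmetric Laurent polynomials are central. We write $\ot$ for the juxtaposition $\hH_k\ot\hH_l\subset\hH_{k+l}$, and $1_k$ for the unit of $H_k$.

A \emph{weight} of an $\hH_k$-module $K$ is a joint eigenvalue of $(X_1,\dots,X_k)$. The module $K_u$ is obtained from $K$ by multiplying all the $X_i$ by $u$. Every $H_k$-module is an $\hH_k$-module by \emph{evaluation}: $X_1$ acts as $1$, so that $X_i$ acts as the Jucys--Murphy element $J_i=\si_{i-1}\cdots\si_1\si_1\cdots\si_{i-1}$.

We denote by $D(k_1,\dots,k_s)$ the set of shortest representatives of the cosets $w(S_{k_1}\times\dots\times S_{k_s})$ in $S_{k_1+\dots+k_s}$. The positive braiding of $k$ strands with $l$ strands is
\[B_{k,l}=(\si_k\cdots\si_{k+l-1})\cdots(\si_2\cdots\si_{l+1})(\si_1\cdots\si_l)\,.\]
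It satisfies $(a\ot b)B_{k,l}=B_{k,l}(b\ot a)$ for $a\in H_k$ and $b\in H_l$.

\paragraph{Fused Hecke algebra of a module.}
For modules $K$ over $\hH_k$ and $L$ over $\hH_l$, let
\[K\circ L=\hH_{k+l}\ot_{\hH_k\ot\hH_l}(K\ot L)=H_{k+l}\ot_{H_k\ot H_l}(K\ot L)\,.\]
We compose homomorphisms from left to right.

\begin{defi}
We set $E^{K,L}=\mathrm{Hom}_{H_{k+l}}(K\circ L,L\circ K)$. The \emph{fused Hecke algebra} of $K$ is $H_{K,n}(q)=\mathrm{End}_{H_{nk}}(K^{\circ n})$. For $f\in E^{K,L}$, we write $f_i$ for the map induced by $f$ on the factors $i$ and $i+1$ of a longer product.
\end{defi}

If $K=H_ke$ and $L=H_le'$ for idempotents $e$ and $e'$, then
\[E^{K,L}=(e\ot e')H_{k+l}(e'\ot e)\,,\qquad H_{K,n}(q)=e^{\ot n}H_{nk}\,e^{\ot n}\,.\]
When $e$ is the $q$-symmetriser, this is the algebra $H_{k,n}(q)$ of \cite{CPdA1,CPdA2}.

Elements of $E^{K,L}$ can be constructed for all modules at once. In $\hH_l\ot\hH_k$ we write $X'_i=X_{l+i}$. Let $C_{l,k}$ be the algebra obtained from $\hH_l\ot\hH_k$ by inverting the central element $\prod_{j\leq l,\,i\leq k}(X_j-X'_i)$. It acts on $L_u\ot K$ for all but finitely many $u$. We call an element
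\[\Psi=\sum_j g_j\,f_j\ \in\ H_{k+l}\ot_{H_l\ot H_k}C_{l,k}=\hH_{k+l}\ot_{\hH_l\ot\hH_k}C_{l,k}\]
\emph{exchanging} if $(a\ot b)\Psi=\Psi(b\ot a)$ for all $a\in\hH_k$ and $b\in\hH_l$. Such an element defines a homomorphism
\begin{equation}\label{eq:eval}
K\circ L_u\to L_u\circ K\,,\qquad g\ot(\xi\ot\eta)\mapsto\sum_j gg_j\ot f_j(\eta\ot\xi)\qquad(g\in H_{k+l})\,,
\end{equation}
and so a rational function of $u$ with values in $E^{K,L}$.

\paragraph{Partial braidings.}
For $0\leq r\leq\min(k,l)$, the partial braiding with $r$ vertical strands on each side is
\[\Sigma_r=1_r\ot B_{k-r,l-r}\ot1_r\in H_{k+l}\,.\]
We also need a braid which reorders the strands inside the two bottom blocks:
\[\tau_r=\gamma^r\ot B_{r,k-r}^{-1}\in H_l\ot H_k\,,\qquad\text{where }\gamma=\si_1^{-1}\cdots\si_{l-1}^{-1}\,.\]
With $\theta_r=J_1\cdots J_r$ the full twist, which is central in $H_r$, we have the standard braid identities
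\begin{equation}\label{eq:gamma}
\si_{i+1}\gamma=\gamma\si_i\quad(1\leq i\leq l-2)\,,\qquad \gamma^r=(\theta_r^{-1}\ot1_{l-r})B_{l-r,r}^{-1}\,.
\end{equation}
Finally we define the \emph{operator Pochhammer symbol}
\begin{equation}\label{eq:Pi}
\Pi_r=\Bigl(1-\frac{Y_r}{X'_k}\Bigr)\Bigl(1-\frac{Y_{r-1}}{X'_{k-1}}\Bigr)\cdots\Bigl(1-\frac{Y_1}{X'_{k-r+1}}\Bigr)\,,\qquad
Y_a=\si_{a-1}^{-1}\cdots\si_1^{-1}X_1\si_1\cdots\si_{a-1}\,.
\end{equation}
Each factor is conjugate to some $1-X_1/X'_i$, so $\Pi_r$ is invertible in $C_{l,k}$. By \eqref{eq:gamma} we have $Y_a=\gamma^{a-1}X_1\gamma^{1-a}$.

\paragraph{Partial braidings for Young diagrams.}
Whenever Young diagrams are involved we assume, as in \cite{CPdA2}, that
\begin{equation}\label{eq:ss}
[j]\neq0\qquad\text{for }1\leq j\leq\max(k,l)\,.
\end{equation}
The algebras $H_j$ are then split semisimple. For each partition $\nu$ of $j$ we fix a primitive idempotent $e_\nu\in H_j$ of type $\nu$, where $e_{(j)}$ is the $q$-symmetriser. The content $c(\square)$ of a box is its column minus its row. We put
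\[c(\nu)=\sum_{\square\in\nu}c(\square)\,,\qquad h_\nu=\prod_{\square\in\nu}[\mathrm{hook}(\square)]\,,\qquad (u)_{\la/\alpha}=\prod_{\square\in\la/\alpha}(1-uq^{-2c(\square)})\,.\]

Fix $\la\vdash k$ and $\mu\vdash l$. A triple $\alpha\vdash k-r$, $\beta\vdash l-r$, $\nu\vdash r$ is \emph{admissible} if the Littlewood--Richardson coefficients $c^\la_{\nu\alpha}$ and $c^\mu_{\beta\nu}$ are non-zero. These coefficients are the dimensions of $e_\la H_k(e_\nu\ot e_\alpha)$ and $e_\mu H_l(e_\beta\ot e_\nu)$. Choose bases $(v_i)$ and $(w_j)$ of these two spaces. Let $(v_i^*)$ and $(w_j^*)$ be the dual bases of $(e_\nu\ot e_\alpha)H_ke_\la$ and $(e_\beta\ot e_\nu)H_le_\mu$, so that $v_iv_{i'}^*=\delta_{ii'}e_\la$ and $w_jw_{j'}^*=\delta_{jj'}e_\mu$. We exchange the two legs of the dual vectors by setting
\[\tilde v_i=q^{c(\la)-c(\alpha)-c(\nu)}B_{r,k-r}^{-1}\,v_i^*\,,\qquad
\tilde w_j=q^{c(\mu)-c(\beta)-c(\nu)}B_{l-r,r}^{-1}\,w_j^*\,.\]

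\begin{defi}
The partial braiding attached to an admissible triple is
\[\Sigma^{\alpha,\beta,\nu}=\sum_{i,j}(v_i\ot w_j)\,\Sigma_r\,(\tilde w_j\ot\tilde v_i)\ \in\ (e_\la\ot e_\mu)H_{k+l}(e_\mu\ot e_\la)\,.\]
\end{defi}
It does not depend on the choice of the bases, and it is pictured as follows.
\begin{center}
\begin{tikzpicture}[scale=0.45]
\draw[thick] (-0.3,2)--(-0.3,-2); \draw[thick] (6.3,2)--(6.3,-2);
\draw[thick] (5.7,2)..controls +(0,-2) and +(0,2)..(0.3,-2);
\fill[white] (3,0) circle (0.35);
\draw[thick] (0.3,2)..controls +(0,-2) and +(0,2)..(5.7,-2);
\foreach \x in {0,6}{\foreach \y in {2,-2}{\fill (\x,\y) ellipse (0.8cm and 0.2cm);}}
\node at (0,2.8){$\la$};\node at (6,2.8){$\mu$};
\node at (0,-2.8){$\mu$};\node at (6,-2.8){$\la$};
\node at (-0.9,0){$\nu$};\node at (6.9,0){$\nu$};
\node at (1.7,1.2){$\alpha$};\node at (4.3,1.2){$\beta$};
\end{tikzpicture}
\end{center}

\section{Baxterisation formula in $H_{K,n}(q)$}\label{sec:res}

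\begin{thm}\label{th:main}
Let $q\in\CC^\times$ and $k,l\geq1$. The element
\begin{equation}\label{eq:main}
\sum_{r=0}^{\min(k,l)}\ka^r\sum_{x\in D(r,k-r)}\ \sum_{y\in D(l-r,1^r)}
(\si_x\ot\si_y)\ \Sigma_r\,\Pi_r^{-1}\,\tau_r\ (\si_{y^{-1}}\ot\si_{x^{-1}})
\end{equation}
is exchanging. Let $\cR^{K,L}(u)\in E^{K,L}$ be the rational function that it defines. For all modules $K,L,M$ over $\hH_k,\hH_l,\hH_m$ we have
\begin{equation}\label{eq:YB}
\cR_1^{K,L}(u)\,\cR_2^{K,M}(uv)\,\cR_1^{L,M}(v)=\cR_2^{L,M}(v)\,\cR_1^{K,M}(uv)\,\cR_2^{K,L}(u)\,.
\end{equation}
In particular, the elements $\cR_i^{K,K}(u)$ satisfy the braided YB equation in $H_{K,n}(q)$.
\end{thm}

The sum has one term for each partial matching between $k$ points and $l$ points. The spectral parameter enters only through $\Pi_r$, and the value at $u=\infty$ is the full braiding $\Sigma_0=B_{k,l}$. For the evaluation modules $K=H_ke_\la$ and $L=H_le_\mu$ we write $\cR^{\la,\mu}(u)$. In this case the sums over $x$ and $y$ can be carried out.

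\begin{thm}\label{th:young}
Assume \eqref{eq:ss}. For all $\la\vdash k$ and $\mu\vdash l$,
\begin{equation}\label{eq:young}
\cR^{\la,\mu}(u)=\sum_{\alpha,\beta,\nu}\ka^{|\nu|}\,q^{-c(\nu)}\,
\frac{h_\la h_\mu}{h_\alpha h_\beta h_\nu}\ \frac{\Sigma^{\alpha,\beta,\nu}}{(u)_{\la/\alpha}}\ ,
\end{equation}
where the sum is over the admissible triples. The elements $\Sigma^{\alpha,\beta,\nu}$ are linearly independent.
\end{thm}

Both theorems are proved in Section \ref{sec:proof}.

\begin{exa}
$\bullet$ Let $\la=(k)$ and $\mu=(l)$. Then $\nu=(r)$, and we may take $v=\tilde v=e_\la$ and $w=\tilde w=e_\mu$. The partial braiding is the element $\Sigma^{(k,l;k-r)}$ of \cite{CPdA2}, and its coefficient is
\[\ka^rq^{-r(r-1)/2}\,\frac{[k]!\,[l]!}{[k-r]!\,[l-r]!\,[r]!}\ \prod_{j=k-r}^{k-1}\frac1{1-uq^{-2j}}\ .\]
Since $\ka^rq^{-r(r-1)/2}[r]!=(-q)^r(q^{-2};q^{-2})_r$, we recover \cite[Theorem 3.1 and Lemma 4.2]{CPdA2}.

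$\bullet$ Let $\la$ and $\mu$ be rectangles. Then $\nu$ is any diagram contained in both, and $\alpha$, $\beta$ are its complements. Each partial braiding is a single diagram $\Sigma^\nu$. For $\la=\mu=(2,2)$,
\begin{align*}
\cR(u)=\Sigma^{\emptyset}&+\frac{\ka[2]^4}{1-u}\Sigma^{(1)}
+\frac{\ka^2[2][3]^2}{1-u}\Bigl(\frac{q^{-1}\Sigma^{(2)}}{1-uq^2}+\frac{q\,\Sigma^{(1,1)}}{1-uq^{-2}}\Bigr)\\
&+\frac{\ka^3[2]^4[3]\ \Sigma^{(2,1)}}{(1-uq^2)(1-u)(1-uq^{-2})}
+\frac{\ka^4[2]^2[3]}{(1-uq^2)(1-u)^2(1-uq^{-2})}\ .
\end{align*}

$\bullet$ Let $\la=\mu=(2,1)$, which for $sl_3$ is the adjoint representation. The algebra $H_{K,2}(q)$ is no longer commutative. With $\beta$ running over $(2)$ and $(1,1)$,
\begin{align*}
\cR(u)=\Sigma^{\la,\la,\emptyset}&+\frac{\ka[3]^2}{[2]^2}\sum_\beta\Bigl(\frac{\Sigma^{(2),\beta,(1)}}{1-uq^2}+\frac{\Sigma^{(1,1),\beta,(1)}}{1-uq^{-2}}\Bigr)\\
&+\frac{\ka^2[3]^2}{[2]}\ \frac{q^{-1}\Sigma^{(1),(1),(2)}+q\,\Sigma^{(1),(1),(1,1)}}{(1-uq^2)(1-uq^{-2})}
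+\frac{\ka^3[3]}{(1-uq^2)(1-u)(1-uq^{-2})}\ .
\end{align*}

$\bullet$ Suppose that the $X_i$ are diagonalisable on $K$ and $L$, as they are for the modules attached to skew diagrams. Decompose each factor of $\Pi_r^{-1}$ by its spectral projectors. Then \eqref{eq:main} becomes a sum of constant operators with scalar coefficients $\ka^r\prod_{i=1}^r(1-ub_i/a_{k-r+i})^{-1}$. Here $(a_1,\dots,a_k)$ is a weight of $K$, and each $b_i$ is an eigenvalue of $X_1$ on $L$.
\end{exa}

\begin{rem}
Let $\la=\mu$ and $q^2\neq1$. Multiplying \eqref{eq:young} by $(u)_\la$ replaces $1/(u)_{\la/\alpha}$ by $(u)_\alpha$. This polynomial vanishes at $u=1$ if $\alpha\neq\emptyset$, and to order at least two if $\alpha$ is also not a hook. So $\ka^{-k}q^{c(\la)}h_\la^{-1}(u)_\la\cR^{\la,\la}(u)$ is the identity at $u=1$, and its derivative there is
\[\frac1{q-q^{-1}}\sum_{\alpha\text{ hook},\,\beta,\,\nu}\frac{(-1)^{\alpha_1-1}}{[\,|\alpha|\,]}\ q^{c(\la)-c(\alpha)-c(\nu)}\,\frac{h_\la}{h_\beta h_\nu}\ \Sigma^{\alpha,\beta,\nu}\,.\]
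This is the local Hamiltonian of the integrable spin chain in the representation $\la$.
\end{rem}

\paragraph{Poles.}
The formula also determines the values of $u$ at which the solution is defined.

\begin{thm}\label{th:poles}
Assume that $q$ is not a root of unity.
\begin{itemize}
\item[(i)] For a box $\square$ of $\la$, let $\la^\square$ be the Young diagram formed by the boxes of $\la$ weakly below and weakly to the right of $\square$. The least common denominator of $\cR^{\la,\mu}(u)$ is
\[\prod_{\square\in\la\,:\ \la^\square\subseteq\mu}(1-uq^{-2c(\square)})\,.\]
\item[(ii)] Let $K$ and $L$ be arbitrary modules. A point $u_0\in\CC^\times$ is a pole of $\cR^{K,L}(u)$ if and only if
\[(a_{k-r+1},\dots,a_k)=(u_0b_1,\dots,u_0b_r)\]
for some $r\geq1$, some weight $(a_1,\dots,a_k)$ of $K$ and some weight $(b_1,\dots,b_l)$ of $L$.
\end{itemize}
\end{thm}

\paragraph{Scaling limit.}
Theorems \ref{th:main} and \ref{th:young} have additive versions for the degenerate affine Hecke algebra. There $\si_i$ is the transposition $s_i$, the commuting generators satisfy $\mathsf x_{i+1}=s_i\mathsf x_is_i+s_i$, and the spectral parameter $z$ shifts the $\mathsf x_i$ on $L$. One replaces $\ka^r\Pi_r^{-1}$ in \eqref{eq:main} by
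\[(\mathsf y_1-\mathsf x'_{k-r+1})^{-1}\cdots(\mathsf y_r-\mathsf x'_k)^{-1}\,,\qquad \mathsf y_a=s_{a-1}\cdots s_1\mathsf x_1s_1\cdots s_{a-1}\,.\]
For Young diagrams this gives, with ordinary hook products,
\[\cR^{\la,\mu}(z)=\sum_{\alpha,\beta,\nu}\frac{h_\la h_\mu}{h_\alpha h_\beta h_\nu}\ \frac{\Sigma^{\alpha,\beta,\nu}}{\prod_{\square\in\la/\alpha}(z-c(\square))}\ .\]
The changes needed in the proof are listed in Remark \ref{rem:deg}.

\paragraph{Representations.}
Let $V$ be a vector space with a constant braiding of Hecke type, so that $V^{\ot k}$ is a right $H_k$-module. Put $W_K=V^{\ot k}\ot_{H_k}K$. Then $W_{K\circ L}=W_K\ot W_L$. Hence $H_{K,n}(q)$ acts on $W_K^{\ot n}$, and $f_i$ acts only on the factors $i$ and $i+1$.

\begin{coro}
The images of the $\cR^{K,L}(u)$ in $\mathrm{Hom}(W_K\ot W_L,W_L\ot W_K)$ are matrix solutions of the YB equation.
\end{coro}

Take for $V$ the vector representation of $U_q(gl_N)$, with $q$ not a root of unity. If $K=H_ke_\la$ and $\la$ has at most $N$ rows, then $W_K$ is irreducible of highest weight $\la$ \cite{Jim}. For general $K$ it is a $U_q(\widehat{sl}_N)$-module, and every finite-dimensional irreducible module of type 1 arises in this way \cite{CP,DDF}. The corollary applies equally to the vector representation of a quantum superalgebra of type $A$.

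\section{Proof of the Baxterisation formula}\label{sec:proof}

We show that \eqref{eq:main} equals the fusion product $\Phi_{k,l}$, formed inside the affine Hecke algebra. The proof goes as follows:
\begin{itemize}
\item we compute $\Phi_{1,l}$ from its commutation with $X_1$;
\item we expand $\Phi_{k,l}$ strand by strand and isolate, for each $r$, one component which factorises;
\item we obtain all other components from the exchange property, and deduce Theorem \ref{th:main};
\item we evaluate the sums over cosets with Schur elements, which gives Theorem \ref{th:young}.
\end{itemize}

\paragraph{Product of intertwiners.}
Let $A_n=\bigoplus_w\si_w\,\CC(X_1,\dots,X_n)$ be the algebra obtained from $\hH_n$ by inverting the non-zero symmetric polynomials. The space in which \eqref{eq:main} lives is contained in $A_{k+l}$. Put
\[\phi_i=\si_i+\frac{\ka}{1-X_i/X_{i+1}}\ .\]
We use the following standard facts \cite{Ro,Ch,Lu}. The $\phi_i$ satisfy the braid relations and, for every rational function $f$,
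\begin{equation}\label{eq:phi}
\phi_i\,f=s_i(f)\,\phi_i\,,\qquad
\phi_i^2=\frac{(X_i-q^2X_{i+1})(X_i-q^{-2}X_{i+1})}{(X_i-X_{i+1})^2}\ .
\end{equation}
Let $\phi_w$ be the product of the $\phi_i$ along a reduced word for $w$. Both $\phi_w-\si_w$ and $f\si_w-\si_w\,w^{-1}(f)$ are combinations of elements $\si_{w'}$ with $w'<w$ in the Bruhat order. In particular the $\phi_w$ form a basis of $A_n$ over the rational functions.

Define
\[\Phi_{k,l}=(\phi_k\cdots\phi_{k+l-1})\cdots(\phi_1\cdots\phi_l)\,.\]
By the braid relations and \eqref{eq:phi}, this element carries the $\phi_i$ and the $X_i$ of each block to those of the exchanged block. The same then holds for the $\si_i$, and therefore
\begin{equation}\label{eq:exch}
(a\ot b)\,\Phi_{k,l}=\Phi_{k,l}\,(b\ot a)\qquad(a\in\hH_k,\ b\in\hH_l)\,.
\end{equation}

\begin{lem}\label{lem:one}
We have
\[\Phi_{1,l}=\si_1\cdots\si_l+\sum_{j=1}^l(\si_{j+1}\cdots\si_l)\,\frac{\ka}{1-X_1/X_{l+1}}\,(\si_1^{-1}\cdots\si_{j-1}^{-1})\,.\]
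\end{lem}

\begin{proof}
Write the right-hand side as $\Psi=B_{1,l}+\Psi'$. We have $X_1B_{1,l}=\si_1^{-1}\cdots\si_l^{-1}X_{l+1}$. Telescoping with $\si_j^{-1}-\si_j=\ka$ gives
\begin{equation}\label{eq:tele}
X_1B_{1,l}-B_{1,l}X_{l+1}=\ka\sum_{j=1}^l(\si_{j+1}\cdots\si_l)\,X_{l+1}\,(\si_1^{-1}\cdots\si_{j-1}^{-1})\,.
\end{equation}
In each term of $\Psi'$, the first bracket commutes with $X_1$ and the last one with $X_{l+1}$. Since $(X_1-X_{l+1})/(1-X_1/X_{l+1})=-X_{l+1}$, the element $X_1\Psi'-\Psi'X_{l+1}$ is the opposite of \eqref{eq:tele}. Hence $X_1\Psi=\Psi X_{l+1}$.

The difference $\Psi-\Phi_{1,l}$ satisfies the same relation. So its expansion in the basis $(\phi_w)$ involves only permutations with $w(l+1)=1$, and these have length at least $l$. But the leading terms $B_{1,l}$ cancel, so the expansion involves only permutations of length less than $l$. The difference is therefore zero.
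\end{proof}

\paragraph{Expansion in partial braidings.}
We can now treat any number of strands.

\begin{prop}\label{prop:exp}
The element \eqref{eq:main} is equal to $\Phi_{k,l}$.
\end{prop}

\begin{proof}
\emph{Step 1: expansion strand by strand.} For $1\leq i\leq k$ and $0\leq j\leq l$, put $T_{i,j}=\si_{i+j}\cdots\si_{i+l-1}$, so that $T_{i,l}=1$. Put also
\[G_{i,0}=1\,,\qquad G_{i,j}=\frac{\ka}{1-X_1/X'_i}\ \gamma\ (\si_{l-1}\cdots\si_j)\quad(j\geq1)\,.\]
We have $\Phi_{k,l}=(1_{k-1}\ot\Phi_{1,l})(\Phi_{k-1,l}\ot1_1)$. Apply Lemma \ref{lem:one} to the first factor, and note that $\si_1^{-1}\cdots\si_{j-1}^{-1}=\gamma\,\si_{l-1}\cdots\si_j$. Use \eqref{eq:exch} to move the fraction and the last bracket through the second factor. This gives $\Phi_{k,l}=\sum_jT_{k,j}(\Phi_{k-1,l}\ot1_1)G_{k,j}$, and by induction
\begin{equation}\label{eq:rows}
\Phi_{k,l}=\sum_{j_1,\dots,j_k=0}^{l}T_{k,j_k}\cdots T_{1,j_1}\ G_{1,j_1}\cdots G_{k,j_k}\,.
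\end{equation}

\emph{Step 2: words.} The group $S_{k+l}$ permutes the positions in words $\ep$ with $l$ letters $0$ and $k$ letters $1$. Let $A[\ep]$ be the span, over the rational functions on the right, of the $\si_w$ with $w\cdot0^l1^k=\ep$. The algebra $A_{k+l}$ is the direct sum of the $A[\ep]$, and each of them is stable under right multiplication by $C_{l,k}$. Moreover
\begin{equation}\label{eq:col}
\si_iA[\ep]=A[s_i\ep]\qquad\text{if }\ep_i\leq\ep_{i+1}\,.
\end{equation}
Indeed, if $\ep_i<\ep_{i+1}$ then $s_iw>w$ for all $w$ in the coset, and if $\ep_i=\ep_{i+1}$ then $s_i$ preserves the coset.

By \eqref{eq:col}, each term of \eqref{eq:rows} lies in a single $A[\ep]$. Its word is obtained from $0^l1^k$ in $k$ moves. The $i$-th move takes the letter $1$ in position $l+i$ and inserts it in position $i+j_i$. Later moves do not change the first $i$ letters.

For $\pi\in\{0,1\}^k$, let $\Phi[\pi]$ be the sum of the components of $\Phi_{k,l}$ whose word begins with $\pi$. Only words $\pi$ with at most $\min(k,l)$ zeros occur.

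\emph{Step 3: the component $\Phi[1^{k-r}0^r]$.} By induction on the moves, the final word begins with $1^{k-r}$ exactly when $j_1=\dots=j_{k-r}=0$. These moves contribute $B_{k-r,l}\ot1_r$ and produce the word $1^{k-r}0^l1^r$. The next $r$ letters of the final word are then zeros exactly when each remaining move inserts its letter beyond position $k$, that is, when $i+j_i>k$.

For $i=k-r+a$ with $1\leq a\leq r$, write $i+j_i=k+t_a$. The condition is $1\leq t_a\leq l-r+a$, and it implies $j_i\geq1$. We get
\[T_{k,j_k}\cdots T_{k-r+1,j_{k-r+1}}=1_k\ot\si_y\,,\qquad \si_y=(\si_{t_r}\cdots\si_{l-1})\cdots(\si_{t_1}\cdots\si_{l-r})\,.\]
These are the usual reduced words of the elements $y\in D(l-r,1^r)$, each occurring once. The corresponding product of the $G_{i,j_i}$ is
\[\prod_{1\leq a\leq r}^{\longrightarrow}F_a\,(\si_{l-1}\cdots\si_{t_a+r-a})\,,\qquad F_a=\frac{\ka}{1-X_1/X'_{k-r+a}}\,\gamma\,.\]
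By \eqref{eq:gamma}, we have $\si_{i+1}F_a=F_a\si_i$ for $1\leq i\leq l-2$. For $a=r-1,\dots,1$ in turn, move the $a$-th bracket through $F_{a+1}\cdots F_r$. Its indices decrease by $r-a$, so the brackets multiply to $\si_{y^{-1}}$. Also $F_1\cdots F_r=\ka^r\Pi_r^{-1}\gamma^r$, because $Y_a=\gamma^{a-1}X_1\gamma^{1-a}$. Thus
\begin{equation}\label{eq:frozen}
\Phi[1^{k-r}0^r]=\ka^r\sum_{y\in D(l-r,1^r)}(1_k\ot\si_y)(B_{k-r,l}\ot1_r)\ \Pi_r^{-1}\ (\gamma^r\si_{y^{-1}}\ot1_k)\,.
\end{equation}

\emph{Step 4: the other components.} Suppose that $\pi_i=0$ and $\pi_{i+1}=1$. In the relation $\si_i\Phi_{k,l}=\Phi_{k,l}\si_{l+i}$, take the components whose word begins with $\pi$. By \eqref{eq:col} and $\si_i=\si_i^{-1}-\ka$, we obtain $\si_i^{-1}\Phi[s_i\pi]=\Phi[\pi]\si_{l+i}$. Iterating along a reduced word gives
\[\Phi[x\cdot0^r1^{k-r}]=(\si_x\ot1_l)\,\Phi[0^r1^{k-r}]\,(1_l\ot\si_{x^{-1}})\qquad\text{for }x\in D(r,k-r)\,.\]
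For the longest such $x$ we have $\si_x=B_{k-r,r}$ and $\si_{x^{-1}}=B_{r,k-r}$, and the left-hand side is \eqref{eq:frozen}. Since $B_{k-r,l}\ot1_r=(B_{k-r,r}\ot1_l)\Sigma_r$, it follows that
\[\Phi[0^r1^{k-r}]=\ka^r\sum_y(1_k\ot\si_y)\,\Sigma_r\Pi_r^{-1}\tau_r\,(\si_{y^{-1}}\ot1_k)\,.\]
Summing over $x$ and $r$ gives \eqref{eq:main}.
\end{proof}

\paragraph{Braided Yang--Baxter equation.}
By Proposition \ref{prop:exp} and \eqref{eq:exch}, the element \eqref{eq:main} is exchanging. The braid relations for the $\phi_i$ give
\[(\Phi_{k,l}\ot1_m)(1_l\ot\Phi_{k,m})(\Phi_{l,m}\ot1_k)=(1_k\ot\Phi_{l,m})(\Phi_{k,m}\ot1_l)(1_m\ot\Phi_{k,l})\,.\]
Write each factor as $\sum g_jf_j$, as in \eqref{eq:eval}. By \eqref{eq:exch}, moving a coefficient $f_j$ to the right through the later factors only permutes the three blocks on which it acts. Move all coefficients to the right, and apply both sides to $M_{uv}\ot L_u\ot K$ for generic $u$ and $v$. Each side becomes a composite of three maps \eqref{eq:eval}. The coefficients are unchanged when all the $X_i$ are rescaled together, so they act on $M_{uv}\ot L_u$ as they do on $M_v\ot L$. We obtain \eqref{eq:YB}, and Theorem \ref{th:main} is proved.\qed

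\medskip
For later use we regroup the formula. Each element of $D(l-r,1^r)$ is uniquely the product of an element of $D(l-r,r)$ and a permutation of the last $r$ letters. By \eqref{eq:gamma},
\begin{equation}\label{eq:Z}
\Phi_{k,l}=\sum_r\ka^r\sum_{x\in D(r,k-r)}\ \sum_{y\in D(l-r,r)}(\si_x\ot\si_y)\,\Sigma_r\,Z_r\,\tau_r\,(\si_{y^{-1}}\ot\si_{x^{-1}})\,,
\end{equation}
where
\[Z_r=\sum_{w\in S_r}(1_{k+l-r}\ot\si_w)\,\Pi_r^{-1}\,(\si_{w^{-1}}\ot1_{k+l-r})\,.\]
This form has two useful properties.
\begin{itemize}
\item[(P1)] The elements $(\si_x\ot\si_y)\Sigma_r$ in \eqref{eq:Z} are the $\si_d$ with $d\in D(l,k)$, because $\Sigma_r$ corresponds to the word $0^r1^{k-r}0^{l-r}1^r$. So they form a basis of $H_{k+l}$ as a right $H_l\ot H_k$-module.
\item[(P2)] The element $Z_r$ involves only the first $r$ and the last $r$ strands, and its expression in these strands does not depend on $k$ and $l$.
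\end{itemize}

\paragraph{Young diagrams.}
We now prove Theorem \ref{th:young}. The Schur elements of $H_j$ are $\sch_\nu=q^{c(\nu)}h_\nu$ \cite{GP}. This means that
\begin{equation}\label{eq:schur}
\sum_{w\in S_j}\si_w\ot\si_{w^{-1}}=\sum_{\nu\vdash j}\sch_\nu\sum_{a,b}E^\nu_{ab}\ot E^\nu_{ba}\,,
\end{equation}
where the $E^\nu_{ab}$ are matrix units. We choose them with $E^\nu_{11}=e_\nu$.

\begin{lem}\label{lem:trace}
Let $g$ be an element of an $H_k$-bimodule which commutes with $H_r\ot H_{k-r}$. Then
\[\sum_{x\in D(r,k-r)}e_\la\si_x\,g\,\si_{x^{-1}}e_\la=\sum_{\nu\vdash r,\ \alpha\vdash k-r}\frac{\sch_\la}{\sch_\nu\sch_\alpha}\sum_iv_i\,g\,v_i^*\,.\]
\end{lem}

\begin{proof}
Put $\eta=\sum_{\nu,\alpha}(e_\nu\ot e_\alpha)/(\sch_\nu\sch_\alpha)$. By \eqref{eq:schur}, the sum of $\si_w\eta\si_{w^{-1}}$ over $w\in S_r\times S_{k-r}$ is $1$. So the left-hand side equals
\[\sum_{w\in S_k}e_\la\si_w\,\eta g\,\si_{w^{-1}}e_\la=\sch_\la\sum_bE^\la_{1b}\,\eta g\,E^\la_{b1}\,.\]
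Let $e=e_\nu\ot e_\alpha$. Then $eg=ege$. The $E^\la_{1b}$ and the $E^\la_{b1}$ are dual bases of $e_\la H_k$ and $H_ke_\la$, so $\sum_bE^\la_{1b}e\ot eE^\la_{b1}=\sum_iv_i\ot v_i^*$. The lemma follows.
\end{proof}

The element $\cR^{\la,\mu}(u)$ is obtained from \eqref{eq:Z} by substituting $Y_a=u$ and $X_i'=1_l\ot J_i$, and then multiplying by $e_\la\ot e_\mu$ on the left and by $e_\mu\ot e_\la$ on the right. After this substitution,
\[\Pi_r=1_l\ot\prod_{i=k-r+1}^k(1-uJ_i^{-1})\]
commutes with $H_l\ot H_{k-r}\ot H_r$. Hence $Z_r=\Omega_r\Pi_r^{-1}$, where $\Omega_r=\sum_{w\in S_r}\si_{w^{-1}}\ot1_{k+l-2r}\ot\si_w$.

Put $g=\Sigma_r\Omega_r\Pi_r^{-1}\tau_r$ and $H'=H_r\ot H_{k-r}\ot H_{l-r}\ot H_r$. Move an element $a\ot b\ot c\ot d$ of $H'$ through $g$ from left to right. It becomes $a\ot c\ot b\ot d$ after $\Sigma_r$, then $d\ot c\ot b\ot a$ after $\Omega_r$ by \eqref{eq:schur}, and finally $c\ot d\ot a\ot b$ after $\tau_r$. So Lemma \ref{lem:trace} applies to the sum over $x$, with $H_k$ acting on the left through the first $k$ strands and on the right through the last $k$. It applies in the same way to the sum over $y$. The $r$-th term of $\cR^{\la,\mu}(u)$ is therefore
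\[\ka^r\sum_{\nu,\alpha,\beta,\nu'}\frac{\sch_\la\sch_\mu}{\sch_\nu\sch_\alpha\sch_\beta\sch_{\nu'}}\sum_{i,j}(v_i\ot w_j)\,\Sigma_r\Omega_r\Pi_r^{-1}\tau_r\,(w_j^*\ot v_i^*)\,,\]
where $v_i$ is attached to $(\nu,\alpha)$ and $w_j$ to $(\beta,\nu')$. The three middle factors are evaluated as follows.
\begin{itemize}
\item On the outer strands, $\Omega_r$ stands between $e_\nu\ot e_{\nu'}$ and $e_{\nu'}\ot e_\nu$. By \eqref{eq:schur} it can be replaced by $\delta_{\nu\nu'}\sch_\nu$.
\item We have $\theta_re_\nu=q^{2c(\nu)}e_\nu$. So \eqref{eq:gamma} gives $\tau_r(w_j^*\ot v_i^*)=q^{c(\alpha)+c(\beta)-c(\la)-c(\mu)}\,\tilde w_j\ot\tilde v_i$.
\item The product $\prod_{i\leq j}(1-uJ_i^{-1})$ is central in $H_j$, with value $(u)_\rho$ on the block $\rho$. Since $\tilde v_i\in(e_\alpha\ot e_\nu)H_ke_\la$, the factor $\Pi_r$ acts by $(u)_{\la/\alpha}$.
\end{itemize}
The coefficient of $\Sigma^{\alpha,\beta,\nu}/(u)_{\la/\alpha}$ is thus
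\[\ka^r\,\frac{\sch_\la\sch_\mu}{\sch_\alpha\sch_\beta\sch_\nu}\,q^{c(\alpha)+c(\beta)-c(\la)-c(\mu)}=\ka^rq^{-c(\nu)}\frac{h_\la h_\mu}{h_\alpha h_\beta h_\nu}\ ,\]
which proves \eqref{eq:young}.

It remains to prove linear independence. Put $P=e_\la H_k\ot e_\mu H_l$ and $Q=H_le_\mu\ot H_ke_\la$. By (P1), the maps $a\ot b\mapsto a\Sigma_rb$ identify $\bigoplus_rP\ot_{H'}Q$ with $(e_\la\ot e_\mu)H_{k+l}(e_\mu\ot e_\la)$. Here $H'$ acts on $Q$ with its two middle factors exchanged. Since $H'$ is split semisimple, $P\ot_{H'}Q=\bigoplus_ePe\ot eQ$, where $e$ runs over the idempotents $e_\nu\ot e_\alpha\ot e_\beta\ot e_{\nu'}$. Different elements $\Sigma^{\alpha,\beta,\nu}$ lie in different summands. Each is non-zero, because the $v_i\ot w_j$ and the $\tilde w_j\ot\tilde v_i$ are bases of $Pe$ and $eQ$. This proves Theorem \ref{th:young}.\qed

\begin{rem}\label{rem:deg}
In the degenerate case, take $\phi_i=s_i+(\mathsf x_i-\mathsf x_{i+1})^{-1}$ and replace each fraction $\ka/(1-X_a/X_b)$ by $1/(\mathsf x_a-\mathsf x_b)$. Relation \eqref{eq:tele} becomes
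\[\mathsf x_1B_{1,l}-B_{1,l}\mathsf x_{l+1}=-\sum_j(s_{j+1}\cdots s_l)(s_1\cdots s_{j-1})\,,\]
which again cancels the contribution of $\Psi'$. The rest of the argument applies with $q=1$ and with shifts in place of rescalings.
\end{rem}

\section{Proof of the description of the poles}\label{sec:poles}

In this section $q$ is not a root of unity.

\paragraph{Young diagrams.}
By Theorem \ref{th:young}, the least common denominator of $\cR^{\la,\mu}(u)$ is the least common multiple of the $(u)_{\la/\alpha}$ over the admissible triples.

Let $(\alpha,\beta,\nu)$ be admissible and let $\square\in\la/\alpha$. Take a Littlewood--Richardson tableau of shape $\la/\alpha$ and weight $\nu$. It contains all boxes of $\la^\square$, and its entries in the $a$-th row of $\la^\square$ are at least $a$. Let $\nu^{(i)}$ be the weight of the first $i$ rows of the tableau. The lattice condition says that $\nu^{(i)}/\nu^{(i-1)}$ is a horizontal strip, so a row has at most $\nu_a$ entries that are at least $a$. Hence $\la^\square\subseteq\nu\subseteq\mu$. This shows that $(u)_{\la/\alpha}$ divides the product in Theorem \ref{th:poles}(i).

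Conversely, on a given diagonal let $\square$ be the highest box with $\la^\square\subseteq\mu$, if there is one. Let $\alpha$ be $\la$ with the boxes of $\la^\square$ removed, and let $\nu=\la^\square$. Then $c^\la_{\nu\alpha}=1$, and $c^\mu_{\beta\nu}\neq0$ for some $\beta$. The polynomial $(u)_{\la/\alpha}$ contains all factors of the product that come from this diagonal. This proves (i).\qed

\paragraph{Arbitrary modules.}
Replacing $L$ by $L_{u_0}$, we may assume that $u_0=1$. A \emph{prefix} of a module is the multiset of the first $r\geq1$ entries of one of its weights. A \emph{suffix} is defined in the same way with the last entries. We regard multisets as vectors of multiplicities. A \emph{segment} is a set $\{z,zq^2,\dots,zq^{2j}\}$.

The first lemma below is the familiar argument for unmixed pairs of modules. The use of unitarity in the second follows \cite{KKK}, and the statement on cones in the third is known for quiver Hecke algebras \cite{TW}. We give direct proofs.

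Write $L\circ K=\bigoplus_rW_r$, where $W_r$ is spanned by the cosets whose word has $r$ zeros among its first $k$ letters. Let $\rho_r(u):K\ot L\to W_r$ be the $r$-th term of $\cR^{K,L}(u)$. Note that $\rho_0$ is constant.

\begin{lem}\label{lem:mix}
Let $r$ be the smallest index for which $\rho_r$ has a pole at $u=1$. Then some prefix of $L$ of size $r$ is a suffix of $K$.
\end{lem}

\begin{proof}
Decomposing $K$ under the centre of $\hH_k$, we may assume that all its weights have the same multiset. Let $F=\prod_{i\leq k}(t-X_i)$ with $t\in\CC$. It acts on $L_u\circ K$ by a matrix of Laurent polynomials in $u$. By Bruhat triangularity it preserves $\bigoplus_{r'\geq s}W_{r'}$ for each $s$, and its diagonal block $F_r(u)$ on $W_r$ has the eigenvalues
\[\prod_{i\leq r}(t-ub_i)\prod_{i\leq k-r}(t-a_i)\,,\]
where $a$ and $b$ are weights of $K$ and $L$. Let $F_K$ be the action of $F$ on the first factor of $K\ot L$. By \eqref{eq:exch} and the minimality of $r$,
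\begin{equation}\label{eq:syl}
F_r(u)\rho_r(u)-\rho_r(u)F_K\quad\text{is regular at }u=1\,.
\end{equation}
If $F_r(1)$ and $F_K$ had no common eigenvalue, the map $\rho\mapsto F_r(u)\rho-\rho F_K$ would be invertible at $u=1$, and $\rho_r$ would be regular. Taking $t$ generic, we find weights such that $\{b_1,\dots,b_r,a_1,\dots,a_{k-r}\}=\{a_1,\dots,a_k\}$ as multisets.
\end{proof}

\begin{lem}\label{lem:self}
Let $U$ be a simple $\hH_p$-module with $p\geq1$, and let $\mathbf m$ be the common multiset of its weights. Then $\cR^{U,U}(u)$ has a pole at $u=1$. If no prefix of $U$ of size less than $p$ is a suffix of $U$, then $\mathbf m$ is a segment.
\end{lem}

\begin{proof}
Compute $\Phi_{p,p}\Phi_{p,p}$ from \eqref{eq:phi} and evaluate it as in the proof of \eqref{eq:YB}. Symmetric polynomials act on $U$ by scalars, so
\[\cR^{U,U}(u)\,\cR^{U,U}(u^{-1})=\prod_{a,b\in\mathbf m}\frac{(a-q^2ub)(a-q^{-2}ub)}{(a-ub)^2}\ .\]
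Let $m_z$ be the multiplicity of $z$ in $\mathbf m$. The right-hand side has a pole at $u=1$ of order $\sum_z(m_z-m_{q^2z})^2$. Since $q$ is not a root of unity, this number is at least $2$, with equality only for a segment. This proves the first claim.

Under the extra hypothesis, Lemma \ref{lem:mix} shows that $\rho_r$ is regular at $1$ for $r<p$. Use \eqref{eq:syl} with $r=p$ and $t=0$. Then $F$ acts on $U$ by a non-zero scalar, and on $W_p=U_u\ot U$ by $u^p$ times that scalar. So $(u^p-1)\rho_p$ is regular, and the pole of $\cR^{U,U}$ is simple. The order computed above is then $2$, so $\mathbf m$ is a segment.
\end{proof}

\begin{lem}\label{lem:seg}
If some prefix of $L$ is a suffix of $K$, then some ordering of a segment both begins a weight of $L$ and ends a weight of $K$.
\end{lem}

\begin{proof}
\emph{Cones.} The prefixes of $L$ generate a pointed polyhedral cone. Let $\mathbf m$ be the smallest prefix on an extremal ray, and let $p$ be its size. The restriction of $L$ to the first $p$ strands has a composition factor $U$ with multiset $\mathbf m$. Suppose that a smaller prefix $\mathbf m'$ of $U$ were also a suffix of $U$. Then $\mathbf m'$ and $\mathbf m-\mathbf m'$ would both be prefixes of $L$. By extremality they would lie on the ray, contrary to the choice of $\mathbf m$. So $\mathbf m$ is a segment by Lemma \ref{lem:self}. Hence every prefix of $L$ is a non-negative combination of segments that are prefixes of $L$. The same argument applies to the suffixes of $K$.

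\emph{Splitting a segment.} Fix $z$ in the given common multiset, and write $[i,j)$ for the segment $\{zq^{2i},\dots,zq^{2j-2}\}$. By \eqref{eq:phi}, swapping two adjacent entries of a weight gives a weight, provided that their ratio is not $1$ or $q^{\pm2}$. A segment occupying consecutive positions of a weight can therefore be reordered freely, as long as the relative order of each pair $zq^{2h-2},zq^{2h}$ is kept. In particular, let $i<h<j$. If $[i,j)$ is a prefix, then so is one of $[i,h)$ and $[h,j)$, namely the one containing the earlier member of this pair. If $[i,j)$ is a suffix, then so is the one containing the later member.

\emph{A common segment.} Draw an arrow $i\to j$ for each prefix $[i,j)$ of $L$, and an arrow $j\to i$ for each suffix $[i,j)$ of $K$. The two expressions of the common multiset in terms of segments give a non-zero, non-negative circulation on this graph. So the graph has a directed cycle. Take one with the fewest arrows. Let $i$ be its smallest vertex, with arrows $j'\to i\to j$.

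Suppose that no segment is both a prefix of $L$ and a suffix of $K$. Then $j\neq j'$. If $j<j'$, then $[i,j)$ is not a suffix of $K$, so $[j,j')$ is one. If $j'<j$, then $[i,j')$ is not a prefix of $L$, so $[j',j)$ is one. In both cases there is an arrow $j'\to j$, which shortens the cycle. Hence a common segment exists.

\emph{A common ordering.} Take a shortest common segment, with one ordering that begins a weight of $L$ and one that ends a weight of $K$. If some pair of entries with ratio $q^2$ appeared in opposite orders in the two, splitting there would give a shorter common segment. So all such pairs appear in the same order, and the allowed swaps turn one ordering into the other.
\end{proof}

We can now prove Theorem \ref{th:poles}(ii). If $u=1$ is a pole, the condition on weights follows from Lemmas \ref{lem:mix} and \ref{lem:seg}.

Conversely, assume the condition. Lemma \ref{lem:seg} gives a sequence of $p$ distinct numbers which begins a weight of $L$ and ends a weight of $K$. Restrict $L$ to its first $p$ strands and $K$ to its last $p$ strands. Each restriction has a composition factor with this sequence as a weight. Both factors are quotients of the $\hH_p$-module induced from that weight, in which the weight has multiplicity one. So they are isomorphic to the same simple module $U$.

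By \eqref{eq:Z} and (P1), the function $\cR^{K,L}(u)$ has a pole at $1$ if and only if some $Z_r$ has a pole there as an operator on $L_u\ot K$. The same holds for the pair $(U,U)$. By Lemma \ref{lem:self}, some $Z_r$ with $r\leq p$ therefore has a pole on $U_u\ot U$. By (P2), this operator is induced by $Z_r$ on a subquotient of $L_u\ot K$ whose defining subspaces do not depend on $u$. So $Z_r$ has a pole on $L_u\ot K$, and $u=1$ is a pole of $\cR^{K,L}(u)$.\qed

\end{document}
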